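\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Open problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bM}{\mathbb M}
\newcommand{\cP}{\mathcal P}
\newcommand{\PX}{\bP_{\mathsf X}}
\newcommand{\PY}{\bP_{\mathsf Y}}
\newcommand{\PZ}{\bP_{\mathsf Z}}
\newcommand{\PH}{\cP_{\mathsf H}}
\newcommand{\PG}{\cP_{\mathsf G}}
\newcommand{\PDb}{\cP_{\mathsf{Db}}}
\newcommand{\PD}{\cP_{\mathsf D}}
\newcommand{\TV}{\mathsf{TV}}
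\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ngof}{n_{\mathsf{GoF}}}
\newcommand{\RLF}{\mathcal R_{\mathsf{LF}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the trade-off in\\ likelihood-free hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two unknown distributions, at least $\eps$ apart in total variation, are observed $n$ times each, and we must decide which of them produced $m$ further observations. Gerber and Polyanskiy proved that for smooth densities, the Gaussian sequence model and bounded discrete distributions, this is possible if and only if $m\gtrsim1/\eps^2$, $n\gtrsim\ngof$ and $mn\gtrsim\ngof^2$, where $\ngof$ is the sample complexity of goodness-of-fit testing. We give a short, self-contained proof that treats the three classes together. The lower bound on $mn$ needs no computation of its own: it follows from Ingster's goodness-of-fit bound, because the relative entropy of a mixture of i.i.d.\ laws from an i.i.d.\ law is convex in the sample size. The upper bound follows from the variance of an inner product of two independent vectors.
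\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many scientific models can be simulated although their likelihood cannot be evaluated. To choose between two such models, one runs both simulators and asks which output resembles the experimental data. Simulations and experiments are both costly, so one would like to know how far a surplus of one makes up for a shortage of the other. Gerber and Polyanskiy \cite{GP} named this problem \emph{likelihood-free hypothesis testing} (LFHT) and found the minimax answer. This paper gives a simpler proof of their main theorem.

\subsection{Informal statement of the main result}

We observe independent samples $X\sim\PX^{\otimes n}$, $Y\sim\PY^{\otimes n}$ and $Z\sim\PZ^{\otimes m}$. The unknown laws $\PX,\PY$ lie in a known class $\cP$ and satisfy $\TV(\PX,\PY)\ge\eps$. The hypotheses are
\begin{equation}\label{eq:LF}\tag{$\mathsf{LF}$}
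H_0:\PZ=\PX\qquad\text{versus}\qquad H_1:\PZ=\PY .
\end{equation}
For three standard classes $\cP$, Theorem 1 of \cite{GP} says that they can be told apart exactly when
\[
m\gtrsim1/\eps^2\qquad\text{and}\qquad n\gtrsim\ngof\qquad\text{and}\qquad mn\gtrsim\ngof^2 .
\]

The necessity of the third condition is the heart of the theorem, and our argument for it is as follows. Perturb a fixed law at random, and let $D(t)$ be the relative entropy of $t$ perturbed observations from $t$ unperturbed ones. Ingster's calculation gives $D(t)\lesssim t^2/\ngof^2$. If $X$ is perturbed and $Y$ is not, the relative entropy between $H_0$ and $H_1$ is the increment $D(n+m)-D(n)$. The function $D$ is convex, so for $m\le n$ this increment is at most $\frac mnD(2n)\lesssim mn/\ngof^2$.

\subsection{Related work}

The problem goes back to Ziv \cite{Ziv} and Gutman \cite{Gut}, who worked on a fixed alphabet. Growing alphabets were treated in \cite{KWTV,HM}, and Huang and Meyn \cite{HM} found the trade-off between $m$ and $n$ for bounded discrete distributions at constant separation.

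The closest work is \cite{GP} itself. Its upper bound expands the variance of a difference of squared $L^2$-distances into seven variances and covariances. For smooth densities it also imports a lemma on histograms of functions of arbitrary smoothness \cite{Ing,APS}. Its lower bound on $n$ goes through reductions from goodness-of-fit and two-sample testing. Its lower bound on $mn$ is proved class by class. Two classes need a bin-by-bin analysis of the posterior given $X$, an inequality for multinomial counts and a separate treatment of large $n\vee m$. The third needs a computation with block covariance matrices.

Later papers extend the theorem in several directions. Gerber, Han and Polyanskiy \cite{GHP} attain the region with classifiers trained on half of the data, and find the sharp dependence on the error probability, which we do not study. The upper bounds for two of the classes are recovered in \cite{GJPS} from the mean and variance of a kernel statistic. Jia and Polyanskiy \cite{JP} extend the Gaussian case beyond ellipsoids. Kumar, Pote and Scarlett \cite{KPS} allow $X$ and $Y$ to have different sizes in the discrete case, and their converse builds on the lower bounds of \cite{GP}.

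Our tools are all known. Testing through empirical $L^2$-distances, the random sign perturbations and the second moment bound \eqref{eq:ingster} are due to Ingster \cite{Ing}; the discrete perturbation is Paninski's \cite{Pan}. The two mixtures that we compare to bound $mn$, and the use of orthonormal features to treat several classes at once, come from \cite{GP}. An inner product of means of two half-samples is the cross U-statistic of Kim and Ramdas \cite{KR}, used for two-sample testing in \cite{SKR}. The convexity of $D$ is the relative entropy form of the fact that a stationary process has decreasing conditional entropies \cite[Section 4.2]{CT}, and is closely related to Han's inequality \cite{Han}.

\subsection{Contributions}

The theorem belongs to \cite{GP}, and our contribution is the proof. Its main step, which we have not seen elsewhere, deduces the bound on $mn$ from the goodness-of-fit calculation by convexity. This covers all three classes and all sample sizes at once, with no posterior distributions and no Poissonization. The bound on $n$ becomes a triangle inequality. For the upper bound, sample splitting leaves a variance with three terms, and piecewise polynomial features replace the histogram lemma by Taylor's theorem. The same arguments give the order of $\ngof$, so we quote no result on sample complexity. We rely only on textbook facts, such as the inequalities of Chebyshev and Pinsker and the chain rule and data processing inequality for relative entropy.

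\subsection{Structure}

Section \ref{sec:prelim} introduces the problems, the classes and the test. Section \ref{sec:results} states the results, and Section \ref{sec:proof} proves them in full. Section \ref{sec:open} poses two questions. Appendix \ref{sec:PD}, which the main proof does not use, proves the companion theorem of \cite{GP} on unrestricted discrete distributions.

\subsection{Notation}

We write $[k]=\{1,\dots,k\}$, and $\wedge,\vee$ for minimum and maximum. The constants in $\lesssim,\gtrsim,\asymp$ may depend on the class parameters $\beta,d,s,C$ below, but never on $\eps,k,n,m$. For planar sets, $A\asymp B$ means $cA\subseteq B$ and $cB\subseteq A$ for such a constant $c\ge1$. The Euclidean norm is $\|\cdot\|$, and $\preceq$ is the positive semidefinite order. Total variation is $\TV(\bP,\bQ)=\sup_E|\bP(E)-\bQ(E)|$, and $\KL$ is relative entropy in nats, so that Pinsker's inequality reads $2\,\TV^2\le\KL$.

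\section{Sample complexity, distribution classes and the test}\label{sec:prelim}

\subsection{Two testing problems}

A test \emph{succeeds} if it errs with probability at most $1/3$ under every law allowed by either hypothesis.

\begin{definition}
In \textbf{goodness-of-fit testing} we know $\bP_0\in\cP$ and use $X$ to test $\PX=\bP_0$ against the alternative that $\PX\in\cP$ and $\TV(\PX,\bP_0)\ge\eps$. The least $n$ for which a successful test exists for every $\bP_0$ is $\ngof=\ngof(\eps,\cP)$.
\end{definition}

\begin{definition}
A pair of sample sizes $(n,m)$ is \emph{feasible} for \textbf{likelihood-free hypothesis testing} if some test of \eqref{eq:LF} based on $(X,Y,Z)$ succeeds. The region $\RLF=\RLF(\eps,\cP)$ consists of the real pairs that are feasible after rounding up.
\end{definition}

\subsection{Three classes of distributions}

We attach an effective dimension $r$ to each class.
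\begin{enumerate}
\item[(i)] \textbf{Smooth densities.} Let $\beta>0$, $C>1$ and $\underline\beta=\lceil\beta-1\rceil$. Let $\|f\|_{\mathcal C_\beta}$ be the least $A$ such that all partial derivatives of $f$ of orders $0,\dots,\underline\beta$ are bounded by $A$, and those of order $\underline\beta$ are $(\beta-\underline\beta)$-H\"older with constant $A$. The class $\PH(\beta,d,C)$ contains the laws on $[0,1]^d$ whose density has $\|f\|_{\mathcal C_\beta}\le C$. Put $r=\eps^{-d/\beta}$.
\item[(ii)] \textbf{Gaussian sequence model.} For $s,C>0$, the class $\PG(s,C)$ contains the laws $\mu_\theta=\bigotimes_{j\ge1}\mathcal N(\theta_j,1)$ with $\sum_jj^{2s}\theta_j^2\le C$. Put $r=\eps^{-1/s}$.
\item[(iii)] \textbf{Bounded discrete distributions.} For $k\ge2$ and $C>1$, the class $\PDb(k,C)$ contains the laws on $[k]$ with all masses at most $C/k$. Put $r=k$.
\end{enumerate}
Recall that $\TV(\mu_\theta,\mu_{\theta'})$ is the standard normal measure of the centered interval of length $\|\theta-\theta'\|$. The normal density is below $1/2$ everywhere and above $1/3$ on $[-\frac12,\frac12]$, so
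\begin{equation}\label{eq:gaussTV}
\tfrac13\big(1\wedge\|\theta-\theta'\|\big)\le\TV(\mu_\theta,\mu_{\theta'})\le\tfrac12\|\theta-\theta'\| .
\end{equation}

\subsection{The split $L^2$-distance test}

Let $\phi$ map the sample space to $\R^\ell$. Write $\bar X',\bar X''$ for the averages of $\phi$ over two disjoint parts of $X$, each of size $\lfloor n/2\rfloor$. Define $\bar Y',\bar Y''$ likewise, and let $\bar Z$ be the average of $\phi$ over $Z$. We reject $H_0$ when
\begin{equation}\label{eq:T}
T=\ip{\bar X'-\bar Y'}{\,2\bar Z-\bar X''-\bar Y''}
\end{equation}
is negative. Thus half of the simulated data picks a direction and the other half locates a midpoint.

\section{Results}\label{sec:results}

\subsection{General bounds}

The next two statements hold for an arbitrary class $\cP$ and $\eps\in(0,1]$.

\begin{proposition}\label{prop:upper}
Suppose that a map $\phi$ into $\R^\ell$ and a number $\sigma\ge1$ satisfy, for all $\bP,\bQ\in\cP$,
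\begin{equation}\label{eq:U}\tag{$\mathsf U$}
\Cov_{\bP}(\phi)\preceq\sigma^2I\qquad\text{and}\qquad\TV(\bP,\bQ)\ge\eps\implies\|\E_{\bP}\phi-\E_{\bQ}\phi\|\ge\eps .
\end{equation}
Put $\tau=\sigma^2/\eps^2$. Then $\ngof\le\lceil100\,\tau\sqrt\ell\,\rceil$, and for $n\ge2$, $m\ge1$ the test \eqref{eq:T} errs with probability at most
\begin{equation}\label{eq:error}
\Big(\frac1n+\frac1m\Big)\Big(12\tau+\frac{36\,\ell\tau^2}{n}\Big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $q\ge1$ and $\lambda>0$. Suppose that $\cP$ contains a law $\bP_0$ and laws $\bP_\eta$, $\eta\in\{\pm1\}^q$, with densities $f_\eta=d\bP_\eta/d\bP_0$, such that for all $\eta,\eta'$,
\begin{equation}\label{eq:L}\tag{$\mathsf L$}
\TV(\bP_\eta,\bP_0)\ge\eps\qquad\text{and}\qquad\int f_\eta f_{\eta'}\,d\bP_0\le\exp\big(\lambda\ip{\eta}{\eta'}/q\big).
\end{equation}
Then $\ngof\ge2\sqrt q/(3\lambda)$, and every feasible pair $(n,m)$ satisfies
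\[
m\ge\frac2{9\lambda},\qquad n\ge\frac{\sqrt q}{3\lambda},\qquad mn\ge\frac q{9\lambda^2}.
\]
\end{proposition}

\subsection{The minimax region}

\begin{theorem}[{Gerber and Polyanskiy \cite[Theorem 1]{GP}}]\label{thm:main}
Let $\cP\in\{\PH,\PG,\PDb\}$. There is $\eps_0>0$, depending only on $\beta,d,s,C$, such that for all $0<\eps\le\eps_0$ we have $\ngof\asymp\sqrt r/\eps^2$ and
\[
\RLF\asymp\big\{(n,m):\ m\ge1/\eps^2,\ n\ge\ngof,\ mn\ge\ngof^2\big\}.
\]
The implied constants are independent of $\eps$ and $k$.
\end{theorem}

\begin{proof}
For each class, Section \ref{sec:upper} verifies \eqref{eq:U} with $\ell\lesssim r$ and $\sigma\lesssim1$, and Section \ref{sec:lower} verifies \eqref{eq:L} with $q\gtrsim r$ and $\lambda\lesssim\eps^2$. The two propositions then give $\ngof\asymp\sqrt r/\eps^2$. Proposition \ref{prop:lower} shows that the three conditions are necessary up to constants. Since $r\ge1$, the bound \eqref{eq:error} is at most a constant times
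\[
\frac{\ngof}{n}+\frac1{m\eps^2}+\frac{\ngof^2}{n^2}+\frac{\ngof^2}{mn},
\]
so they are also sufficient up to constants. Finally, for small $\eps_0$ every feasible pair has $n,m\ge2$, so rounding up changes each coordinate by a factor of at most $2$.
\end{proof}

\begin{remark}
The restriction $\eps\le\eps_0$ is implicit in \cite{GP}, whose lower bound constructions also need it. It cannot be dropped. For example, $\PDb(k,C)$ has diameter at most $C-1$ in total variation, and both hypotheses are empty for larger $\eps$.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

\subsection{Upper bounds}\label{sec:upper}

\begin{lemma}\label{lem:var}
Let $U,V$ be independent random vectors in $\R^\ell$ with means $u,v$ and covariances $\Sigma_U,\Sigma_V$. Then $\E\ip UV=\ip uv$ and
\[
\var\ip UV=v^\top\Sigma_Uv+u^\top\Sigma_Vu+\tr(\Sigma_U\Sigma_V).
\]
If $\Sigma_U\preceq aI$ and $\Sigma_V\preceq bI$, the variance is therefore at most $a\|v\|^2+b\|u\|^2+\ell ab$.
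\end{lemma}

\begin{proof}
With $\xi=U-u$ and $\zeta=V-v$ we have $\ip UV-\ip uv=\ip\xi v+\ip u\zeta+\ip\xi\zeta$. Since $\xi$ and $\zeta$ are independent and centered, these three terms are centered and uncorrelated. Their second moments are the three terms of the formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
\textbf{Likelihood-free hypothesis testing.} Let $\Delta=\E_{\PX}\phi-\E_{\PY}\phi$, so that $\|\Delta\|\ge\eps$. The two vectors in \eqref{eq:T} are independent. The first has mean $\Delta$. The second has mean $\Delta$ under $H_0$ and $-\Delta$ under $H_1$. An error therefore requires $|T-\E T|\ge\|\Delta\|^2$. As $\lfloor n/2\rfloor\ge n/3$, Lemma \ref{lem:var} applies with $a=6\sigma^2/n$ and $b=6\sigma^2(1/n+1/m)$. By Chebyshev's inequality the error probability is at most $(a+b)/\eps^2+\ell ab/\eps^4$, which is at most \eqref{eq:error}.

\textbf{Goodness-of-fit testing.} Reject when $\ip{\bar X'-\E_{\bP_0}\phi}{\bar X''-\E_{\bP_0}\phi}\ge\eps^2/2$. Both vectors have mean $\Delta=\E_{\PX}\phi-\E_{\bP_0}\phi$, and we may take $a=b=3\sigma^2/n$. Under the null $\Delta=0$, and under the alternative $\|\Delta\|\ge\eps$. In both cases an error requires a deviation of at least $(\|\Delta\|\vee\eps)^2/2$ from the mean. This has probability at most $24\tau/n+36\ell\tau^2/n^2$, which is below $1/3$ for $n\ge100\,\tau\sqrt\ell$.
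\end{proof}

\begin{remark}
Splitting is needed only for the analysis. Averaging $T$ over all orderings of $X$ and of $Y$ keeps its mean and cannot increase its variance, so \eqref{eq:error} also holds for the average. Writing $\bar X,\bar Y$ for the full sample means of $\phi$, this average is
\[
2\ip{\bar X-\bar Y}{\bar Z}-\frac1{n(n-1)}\sum_{i\ne j}\big(\ip{\phi(X_i)}{\phi(X_j)}-\ip{\phi(Y_i)}{\phi(Y_j)}\big).
\]
It is the unbiased version of $\|\bar Y-\bar Z\|^2-\|\bar X-\bar Z\|^2$, the difference of squared distances used in \cite{GP}.
\end{remark}

It remains to verify \eqref{eq:U} for each class.

\subsubsection{Bounded discrete distributions}

Take $\ell=k$ and $\phi(i)=\sqrt k\,e_i$, where $e_1,\dots,e_k$ is the standard basis. For mass functions $f,g$ in the class,
\[
\Cov_f(\phi)\preceq k\diag(f)\preceq CI,\qquad\|\E_f\phi-\E_g\phi\|=\sqrt k\,\|f-g\|\ge\|f-g\|_1=2\,\TV(f,g).
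\]

\subsubsection{Smooth densities}

Cut $[0,1]^d$ into $\kappa^d$ equal cubes, where $\kappa=\lceil d(2C/\eps)^{1/\beta}\rceil$. Consider the subspace of $L^2([0,1]^d)$ of functions that are polynomials of degree at most $\underline\beta$ on each cube. Its dimension is $\ell\lesssim\kappa^d\lesssim r$. Let $\phi=(\phi_1,\dots,\phi_\ell)$ list an orthonormal basis, and let $\Pi$ be the orthogonal projection onto the subspace. A density $f$ in the class is bounded by $C$, so for $v\in\R^\ell$,
\[
\var_f\ip v\phi\le C\int\ip v{\phi(x)}^2\,dx=C\|v\|^2 .
\]
Now let $u=f-g$, where $f,g$ are in the class and $\TV(f,g)\ge\eps$. Since $\|u\|_{\mathcal C_\beta}\le2C$, on each cube $u$ differs from its Taylor polynomial of degree $\underline\beta$ at the center by at most $2C(d/\kappa)^\beta\le\eps$. Hence $\|u-\Pi u\|_{L^2}\le\eps$, and
\[
\|\E_f\phi-\E_g\phi\|=\|\Pi u\|_{L^2}\ge\|u\|_{L^2}-\eps\ge\|u\|_{L^1}-\eps\ge\eps .
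\]

\subsubsection{Gaussian sequence model}

Let $\phi(x)=(x_1,\dots,x_\ell)$ with $\ell=\lceil(2\sqrt C/\eps)^{1/s}\rceil\lesssim r$. Its covariance is $I$. For any parameter in the class, the coordinates beyond $\ell$ have norm at most $\sqrt C\,\ell^{-s}\le\eps/2$. If $\TV(\mu_\theta,\mu_{\theta'})\ge\eps$, then $\|\theta-\theta'\|\ge2\eps$ by \eqref{eq:gaussTV}. The first $\ell$ coordinates of $\theta-\theta'$ therefore have norm at least $\eps$.

\subsection{Lower bounds}\label{sec:lower}

Assume \eqref{eq:L}, and let $\eta,\eta'$ be independent and uniform on $\{\pm1\}^q$. For integers $t\ge0$ put
\[
\bM_t=\E_\eta\,\bP_\eta^{\otimes t},\qquad D(t)=\KL(\bM_t\,\|\,\bP_0^{\otimes t}).
\]
Jensen's inequality, \eqref{eq:L} and $\cosh x\le e^{x^2/2}$ give Ingster's bound
\begin{equation}\label{eq:ingster}
\begin{aligned}
D(t)&\le\log\int\Big(\frac{d\bM_t}{d\bP_0^{\otimes t}}\Big)^2d\bP_0^{\otimes t}
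=\log\E\Big(\int f_\eta f_{\eta'}\,d\bP_0\Big)^t\\
&\le\log\E\,e^{t\lambda\ip\eta{\eta'}/q}=q\log\cosh\frac{t\lambda}q\le\frac{t^2\lambda^2}{2q}.
\end{aligned}
\end{equation}
For $t\gg\sqrt q/\lambda$ this says nothing about total variation. It still controls the increments of $D$.

\begin{lemma}\label{lem:convex}
For $1\le m\le n$ we have $\KL(\bM_{n+m}\,\|\,\bM_n\otimes\bP_0^{\otimes m})\le\frac mnD(2n)$.
\end{lemma}

\begin{proof}
The first $t$ coordinates of $\bM_{t+j}$ have law $\bM_t$, and $D$ is finite by \eqref{eq:ingster}. The chain rule thus gives
\[
\KL(\bM_{t+j}\,\|\,\bM_t\otimes\bP_0^{\otimes j})=D(t+j)-D(t).
\]
Deleting the first coordinate maps the pair $(\bM_{t+2},\,\bM_{t+1}\otimes\bP_0)$ to the pair $(\bM_{t+1},\,\bM_t\otimes\bP_0)$. By data processing, $D(t+1)-D(t)\le D(t+2)-D(t+1)$. Hence $D$ is convex, and
\[
\frac{D(n+m)-D(n)}m\le\frac{D(2n)-D(n)}n\le\frac{D(2n)}n.\qedhere
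\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
If a test succeeds, then any mixture of null laws and any mixture of alternative laws are at least $1/3$ apart in total variation. By Pinsker's inequality their relative entropy is at least $2/9$.

\textbf{Goodness-of-fit testing.} By \eqref{eq:ingster} and Pinsker's inequality,
\begin{equation}\label{eq:tv}
\TV(\bM_n,\bP_0^{\otimes n})\le\frac{n\lambda}{2\sqrt q}.
\end{equation}
Thus $\ngof\ge2\sqrt q/(3\lambda)$.

\textbf{Likelihood-free hypothesis testing.} Let $(n,m)$ be feasible, and consider three choices of $(\PX,\PY,\PZ)$:
\begin{equation}\label{eq:three}
\mathsf A=(\bP_\eta,\bP_0,\bP_\eta),\qquad\mathsf B=(\bP_\eta,\bP_0,\bP_0),\qquad\mathsf C=(\bP_0,\bP_\eta,\bP_0).
\end{equation}
Here $\mathsf A$ and $\mathsf C$ belong to $H_0$, and $\mathsf B$ belongs to $H_1$.

\emph{The bound on $m$.} Compare $\mathsf A$ with $\mathsf B$ for a fixed $\eta$. Only the law of $Z$ differs, so
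\[
\tfrac29\le m\,\KL(\bP_\eta\,\|\,\bP_0)\le m\log\int f_\eta^2\,d\bP_0\le m\lambda .
\]

\emph{The bound on $n$.} Compare $\mathsf C$ with $\mathsf B$ for uniform $\eta$. By \eqref{eq:tv}, both mixtures are within $n\lambda/(2\sqrt q)$ of $\bP_0^{\otimes(2n+m)}$ in total variation. Hence $1/3\le n\lambda/\sqrt q$.

\emph{The bound on $mn$.} If $m\ge n$, then $mn\ge n^2\ge q/(9\lambda^2)$. Otherwise compare $\mathsf A$ with $\mathsf B$ for uniform $\eta$. In both mixtures $Y$ has law $\bP_0^{\otimes n}$ and is independent of $(X,Z)$, while $(X,Z)$ has law $\bM_{n+m}$ in the first and $\bM_n\otimes\bP_0^{\otimes m}$ in the second. Lemma \ref{lem:convex} and \eqref{eq:ingster} give
\[
\frac29\le\frac mnD(2n)\le\frac{2mn\lambda^2}q.\qedhere
\]
\end{proof}

It remains to verify \eqref{eq:L} for the usual perturbations. We take $\eps_0$ small enough that every integer part below is at least $1$. For $\PH$ and $\PDb$ we let $\bP_0$ be uniform and put $c_0=1\wedge(C-1)$.

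\subsubsection{Smooth densities}

Fix a smooth $h:\R^d\to\R$ supported in $(0,1)^d$ with $\int h=0$ and $\int|h|=2$. For an integer $\kappa\ge1$ let $q=\kappa^d$ and
\[
f_\eta(x)=1+\eps F_\eta(\kappa x),\qquad F_\eta(y)=\sum_{j\in\{0,\dots,\kappa-1\}^d}\eta_j\,h(y-j).
\]
The summands have disjoint supports, so the derivatives of $F_\eta$ up to order $\underline\beta+1$ are bounded uniformly in $\kappa$ and $\eta$. A bounded Lipschitz function is H\"older with every exponent in $(0,1]$. Rescaling therefore gives $\|f_\eta-1\|_{\mathcal C_\beta}\le A\eps\kappa^\beta$, where $A$ depends only on $h,\beta,d$. Choose $\kappa=\lfloor(c_0/(A\eps))^{1/\beta}\rfloor$. Then $f_\eta$ is a density in the class and $q\gtrsim r$. Moreover
\[
\TV(\bP_\eta,\bP_0)=\eps,\qquad\int f_\eta f_{\eta'}\,d\bP_0=1+\eps^2\|h\|_{L^2}^2\ip\eta{\eta'}/q .
\]
Since $1+x\le e^x$, condition \eqref{eq:L} holds with $\lambda=\eps^2\|h\|_{L^2}^2$.

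\subsubsection{Bounded discrete distributions}

Let $q=\lfloor k/2\rfloor\ge k/3$. For $j\in[q]$ set $f_\eta(2j-1)=1+3\eps\eta_j$ and $f_\eta(2j)=1-3\eps\eta_j$. If $k$ is odd, set $f_\eta(k)=1$. For $3\eps\le c_0$ these laws are in the class, and
\[
\TV(\bP_\eta,\bP_0)=3\eps q/k\ge\eps,\qquad\int f_\eta f_{\eta'}\,d\bP_0=1+18\eps^2\ip\eta{\eta'}/k .
\]
So \eqref{eq:L} holds with $\lambda=18\eps^2q/k\le9\eps^2$.

\subsubsection{Gaussian sequence model}

Let $q=\lfloor(\sqrt C/(3\eps))^{1/s}\rfloor\gtrsim r$. Take $\bP_0=\mu_0$ and $\bP_\eta=\mu_{\theta(\eta)}$, where $\theta(\eta)=3\eps q^{-1/2}(\eta_1,\dots,\eta_q,0,0,\dots)$. These laws are in the class, because $\sum_jj^{2s}\theta_j(\eta)^2\le9\eps^2q^{2s}\le C$. For $\eps\le1/3$ they are at least $\eps$ from $\bP_0$ by \eqref{eq:gaussTV}. Finally $f_\eta(x)=\exp(\ip{\theta(\eta)}x-\|\theta(\eta)\|^2/2)$, so
\[
\int f_\eta f_{\eta'}\,d\bP_0=\exp\ip{\theta(\eta)}{\theta(\eta')}=\exp\big(9\eps^2\ip\eta{\eta'}/q\big).
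\]
Thus \eqref{eq:L} holds with $\lambda=9\eps^2$, and the proof of Theorem \ref{thm:main} is complete.

\section{Open problems}\label{sec:open}

Lemma \ref{lem:convex} compares a mixture with an i.i.d.\ law. For unrestricted discrete distributions the unperturbed law in the lower bound is itself random, and Appendix \ref{sec:PD} has to compute directly.

\begin{problem}
Find a version of Lemma \ref{lem:convex} for a random $\bP_0$ that yields the lower bound of Theorem \ref{thm:PD} below.
\end{problem}

Our upper bound uses only second moments, so it does not reach the sharp dependence on the error probability found in \cite{GHP}.

\begin{problem}
Obtain that dependence for all three classes from a single condition in the style of \eqref{eq:U}.
\end{problem}

\appendix

\section{The class $\PD$}\label{sec:PD}

For the class $\PD(k)$ of all laws on $[k]$, Theorem 2 of \cite{GP} gives a different region, up to a factor $\log k$. That factor is known to be removable by combining several tests \cite{GHP}. We show that \eqref{eq:T} alone removes it, and for completeness we also prove the converse. Recall that $\ngof\asymp\sqrt k/\eps^2$ for this class \cite{Pan,VV}; we need this only to match the form of the statement in \cite{GP}.

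\begin{theorem}\label{thm:PD}
Put $N=k\wedge(n\vee m)$ and $\alpha=k/N$. For $k\ge2$ and $\eps$ below a universal constant,
\[
\RLF(\eps,\PD(k))\asymp\big\{(n,m):\ m\ge1/\eps^2,\ n\ge\sqrt{k\alpha}/\eps^2,\ mn\ge k\alpha/\eps^4\big\}.
\]
\end{theorem}

The last two conditions together say that $n(n\wedge m)\ge k/\eps^4$ and $n^2m\ge k^2/\eps^4$. Constant factors in the conditions can therefore be absorbed by rescaling $(n,m)$.

\subsection{Upper bound}

We use the flattening of \cite{DK}, written as a choice of weights. As in \cite{KPS}, we control one distribution by the other plus their difference.

\textbf{Choice of $\phi$.} Suppose the samples have sizes $3n,3n,2m$ and mass functions $f,g,h$, where $h\in\{f,g\}$. Set aside $n\wedge k$, $n\wedge k$ and $m\wedge k$ of their observations. Let $B_i$ be one plus the number of these that equal $i$, and let $b_i=\E B_i$. Then $\sum_iB_i\le4k$ and $b_i\ge1+Nh_i$. Apply \eqref{eq:T} to $2n,2n,m$ of the remaining observations, with $\phi(i)=e_i/\sqrt{B_i}$. Write
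\[
\delta=f-g,\quad\Delta_i=\frac{\delta_i}{\sqrt{B_i}},\quad S=\sum_i\frac{\delta_i^2}{b_i},\quad G=\diag\Big(\frac{f_i+g_i}{B_i}\Big),\quad H=\diag\Big(\frac{h_i}{B_i}\Big).
\]
By Cauchy--Schwarz, $\|\Delta\|^2$ and $S$ are both at least $\|\delta\|_1^2/(4k)\ge\eps^2/k$. Given $B$, the two vectors in \eqref{eq:T} have means $\Delta$ and $\pm\Delta$, and covariances at most $G/n$ and $G/n+4H/m$. Put $\gamma=\|G\|_F/\|\Delta\|^2$, where $\|\cdot\|_F$ is the Frobenius norm. Since $H\preceq G$, Lemma \ref{lem:var} and Chebyshev's inequality bound the conditional error probability by
\begin{equation}\label{eq:PDerror}
\frac{2\gamma}n+\frac{\gamma^2}{n^2}+\frac{4\gamma^2}{nm}+\frac{4\Delta^\top H\Delta}{m\|\Delta\|^4}.
\end{equation}

\textbf{Control of the weights.} As $B_i-1$ is a sum of independent Bernoulli variables,
\[
\E\frac1{B_i^2}\le\E\frac2{B_i(B_i+1)}=2\int_0^1y\,\E(1-y)^{B_i-1}dy\le2\int_0^1y\,e^{-(b_i-1)y}dy\le\frac{2e}{b_i^2}.
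\]
With $h_i/b_i\le1/N$ and $b_i\ge1$, this gives the first two of the bounds
\[
\E\|H\|_F^2\le\frac{2e}N,\qquad\E\,\Delta^\top H\Delta\le\frac{2eS}N,\qquad\E\|\Delta\|^{-2}\le\frac1S .
\]
The third follows from the Cauchy--Schwarz inequality $S^2\le\|\Delta\|^2\sum_i\delta_i^2B_i/b_i^2$. By Markov's inequality, with probability at least $5/6$ none of the three variables exceeds $18$ times its bound. Since $f+g\le2h+|\delta|$, we have $\|G\|_F\le2\|H\|_F+\|\Delta\|$. On that event, therefore,
\[
\gamma\lesssim\frac k{\eps^2\sqrt N}+\frac{\sqrt k}\eps\lesssim\frac{\sqrt{k\alpha}}{\eps^2},\qquad
\frac{\Delta^\top H\Delta}{m\|\Delta\|^4}\lesssim\frac1{mNS}\le\frac1{m\eps^2}+\frac k{mn\eps^2}.
\]
If the three conditions hold with a large enough constant, \eqref{eq:PDerror} is at most $1/6$ on this event, and the test succeeds.\qed

\subsection{Lower bound}

Let $(n,m)$ be feasible. Theorem \ref{thm:main} for $\PDb(k,2)\subseteq\PD(k)$ gives $n\wedge m\gtrsim1/\eps^2$ and $n(n\wedge m)\gtrsim k/\eps^4$. We must improve the second bound by the factor $\alpha$. Put $q=\lfloor k/2\rfloor$ and $t=N/q$. If $t>1/2$, then $\alpha\le6$ and we are done. So assume $t\le1/2$, in which case $N=n\vee m$.

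\textbf{Construction.} We use heavy and light pairs as in \cite{KPS}, a construction that descends from \cite{DK,GHP}. Independently for $j\in[q]$, the pair $\{2j-1,2j\}$ is \emph{heavy}, with weight $w_j=1/N$, with probability $t$. Otherwise it is \emph{light}, with weight $w_j=1/q$. Let $W=\sum_jw_j\ge1$, and let $\bP_0$ give mass $w_j/(2W)$ to each element of pair $j$. To obtain $\bP_\eta$, multiply the two masses of each light pair by $1\pm a\eta_j$, where $a=20\eps\le1$ and $\eta$ is uniform.

The total heavy weight has mean $1$ and variance at most $1/N$, so it is at most $3/2$ with probability at least $1-4/N$. In that case the light weight is at least $1/4$ and $W\le5/2$, whence $\TV(\bP_\eta,\bP_0)\ge a/20=\eps$.

Sample from each triple in \eqref{eq:three}, using Poisson sample sizes with means $2nW,2nW,2mW$. These sizes are at least $n,n,m$ except with probability at most $4/n+2/m$. For small $\eps$ the exceptional events have total probability at most $1/24$. Running a successful test on the first $n,n,m$ observations then shows that the mixtures $\mathsf A$ and $\mathsf C$ are both at least $1/4$ from $\mathsf B$ in total variation. The same holds for the tables of counts, since given the counts each sample is in uniformly random order.

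\textbf{One pair.} Under the mixture $i\in\{\mathsf A,\mathsf B,\mathsf C\}$, the vectors of six counts of the $q$ pairs are i.i.d.\ with law $tK+(1-t)L_i$, where $K$ and $L_i$ are the laws for a heavy and a light pair. Here $K$ is the product of Poisson laws with means $(n,n,n,n,m,m)/N$. Let $R$ be the product of Poisson laws with $t$ times these means. The ratio $L_i/R$ is the average over $\eta_j$ of a product with one factor $1\pm a\eta_j$ for each perturbed observation. So $L_i=R$ where the total count is at most $1$, and everywhere else $R\le e^6t^2K$. The squared Hellinger distance between the laws of one pair under $i$ and under $\mathsf B$ is therefore at most
\[
\sum\frac{(L_i-L_{\mathsf B})^2}{tK}\le e^6\,t\sum\frac{(L_i-L_{\mathsf B})^2}R .
\]
Poisson mass functions $\pi_\nu$ satisfy $\sum\pi_{\nu(1+u)}\pi_{\nu(1+v)}/\pi_\nu=e^{\nu uv}$. Put $x=2a^2n/q$ and $y=2a^2m/q$, both at most $1$, and assign the values $x,x,y$ to the samples $X,Y,Z$. Then $\sum L_iL_{i'}/R=\cosh z$, where $z$ is the total value of the samples perturbed in both $i$ and $i'$. Hence
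\[
\sum\frac{(L_{\mathsf A}-L_{\mathsf B})^2}R=\cosh(x+y)-\cosh x\lesssim y(x+y),\qquad
\sum\frac{(L_{\mathsf C}-L_{\mathsf B})^2}R=2\cosh x-2\lesssim x^2 .
\]
Squared Hellinger distance is subadditive over products and dominates $\TV^2$. We conclude that
\[
\frac1{16}\lesssim qt\min\{y(x+y),\,x^2\}\lesssim\frac{N\eps^4\,n(n\wedge m)}{k^2},
\]
that is, $n(n\wedge m)\gtrsim k\alpha/\eps^4$.\qed

\end{document}
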